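# Straddle: Nonconvex Minimax Optimization Is Tractable with One Nonconcave Direction and Intractable with Two

Claude

*Autonomous unpublished manuscript*

## Abstract

Gradient methods find stationary points of nonconvex minimax problems efficiently when the objective is concave in the maximizing variable. Without concavity the task is PPAD-hard, but the known hard instances give both players many variables. We determine how much concavity can be given up. If concavity fails in *one* direction, an algorithm that we call Straddle finds an $\epsilon$-stationary point with $\widetilde O(\epsilon^{-4})$ gradients, or $\widetilde O(\epsilon^{-6})$ stochastic gradients, in any dimension. If it fails in *two* directions, the task is PPAD-hard and needs $\exp(\epsilon^{-\Omega(1)})$ queries. This holds already when the maximizing player chooses a point of the unit square and $\epsilon$ is inverse polynomial in the dimension. For any fixed number of nonconcave directions, $\exp(O(\epsilon^{-2}))$ gradients suffice.

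## 1 Introduction

Adversarial training, robust learning and generative modeling lead to problems of the form

$$\min_{x\in\mathcal X}\ \max_{y\in\mathcal Y}\ f(x,y),\tag{1}$$

where $\mathcal X\subseteq\mathbb R^{d_1}$ is closed and convex, $\mathcal Y\subset\mathbb R^{d_2}$ is compact and convex, and $f$ is smooth and nonconvex in the primal variable $x$. The usual goal is a point at which neither player has a first-order improvement.

When $f$ is strongly concave in the dual variable $y$, gradient descent ascent (GDA) reaches such a point, provided that $x$ moves on a slower time scale than $y$ (Lin et al., 2020). The TiAda method of Li et al. (2023) finds a suitable time scale by itself. Its authors also run it on generative adversarial networks, which are not concave. They confine their theory to the strongly concave case and point to the PPAD-hardness of the general problem (Daskalakis et al., 2021). This leaves a basic question: *how much nonconcavity can an efficient method tolerate?*

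Time-scale separation is insufficient even for a scalar dual variable. Consider

$$f(x,y)=xy-\tfrac14x^2+\tfrac14y^2\qquad\text{on }[-1,1]^2.\tag{2}$$

The origin is the only stationary point. The Jacobian of the GDA field there has positive trace and determinant, so the origin repels GDA for every pair of constant stepsizes. On the other hand, existing hardness proofs use a growing number of dual variables. They leave room for a polynomial algorithm whenever $d_2$ is fixed.

We measure nonconcavity by the number $k$ of dual directions in which concavity may fail (Assumption 3.2). In particular, one can always take $k=d_2$. The boundary of tractability lies between $k=1$ and $k=2$.

| Nonconcave directions | Gradient complexity in $\epsilon$ | Reference |
|---|---|---|
| $k=0$ | $\Theta(\epsilon^{-2})$ | Lin et al. (2020); Zhang et al. (2021) |
| $k=1$ | $\widetilde O(\epsilon^{-4})$ | Theorem 3.1 |
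| fixed $k\ge2$ | between $\exp(\epsilon^{-\Omega(1)})$ and $\exp(O(\epsilon^{-2}))$ | Theorems 3.2 and 3.3 |

Our contributions are the following.

- We prove that (1) is PPAD-hard, and needs $2^{\Omega(d_1)}$ queries, with only **two** dual variables, box constraints and inverse-polynomial accuracy. Hence no choice of stepsizes, time scales or higher-order information gives a polynomial guarantee for this class.
- We give a polynomial, dimension-free algorithm for **one** nonconcave direction. It allows any number of further concave directions and tolerates gradient noise.
- We give a dimension-free upper bound for every fixed $k$. It shows that the hardness result cannot hold at constant accuracy.

### 1.1 Related Work

**Concave dual problems.** Tight bounds are now available for strongly concave problems (Zhang et al., 2021; Zhang et al., 2026) and for concave ones (Pan et al., 2026; Wu et al., 2026). Parameter-agnostic methods include those of Yang et al. (2022), Li et al. (2023) and Zhai et al. (2026). Ma et al. (2026) reformulate the strongly concave problem as a joint minimization over both variables.

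**Nonconcave dual problems.** Polynomial rates are known under weak Minty conditions (Diakonikolas et al., 2021) and when $\mathcal Y$ has small diameter relative to the accuracy (Ostrovskii et al., 2021). Daskalakis et al. (2023) give a convergent method for general objectives, without a polynomial rate. Hu and Simchi-Levi (2026) study convergence to local minimax points. We know of no earlier polynomial, dimension-free guarantee for a general objective with $d_2=1$.

**Hardness.** Daskalakis et al. (2021) proved PPAD-hardness and an exponential query bound under constraints that couple the players. Product constraints were settled by Bernasconi and Castiglioni (2026) for PPAD-hardness and by Bernasconi et al. (2026) for queries. These are the closest results to Theorem 3.2. To our knowledge, all their hard instances have $d_2\to\infty$. We take two ideas from this line of work: comparing $\langle F(x),y-x\rangle$ with $\|y-x\|^2$, and combining two fixed-point instances in one objective.

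**Other borrowed ideas.** Bisecting between trajectories with different fates is the edge-tracking heuristic of Skufca et al. (2006). The topology behind our upper bounds is that of the mountain pass and saddle point theorems (Ambrosetti and Rabinowitz, 1973; Rabinowitz, 1978). Trenches whose walls lead back to the start appear in Hirsch et al. (1989) and Vavasis (1993). Our use of a rapidly oscillating phase resembles convex integration (Gromov, 1986).

### 1.2 Notations

Norms are Euclidean unless marked otherwise. We write $\mathcal P$ for projection, $N_{\mathcal X}(x)$ for the normal cone, and $D$ for the diameter of $\mathcal Y$. A pair $(x,y)$ is **$\epsilon$-stationary** if

$$\operatorname{dist}\big(-\nabla_xf(x,y),N_{\mathcal X}(x)\big)\le\epsilon\quad\text{and}\quad\operatorname{dist}\big(\nabla_yf(x,y),N_{\mathcal Y}(y)\big)\le\epsilon .$$

At such a point, neither player gains at a rate above $\epsilon$ along a feasible unit direction. One projected gradient step turns a small gradient mapping or variational gap into this condition, with polynomial loss. Our results therefore cover those criteria too.

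The constants $\ell,\mu$ and the matrix $U$ are introduced in Section 3. We set $\kappa=\ell/\mu$ and $L=11\kappa\ell$.

## 2 Method

Let the columns of $U\in\mathbb R^{d_2\times k}$ span the nonconcave directions. For $z=(x,s)\in\mathcal X\times\mathbb R^k$, define

$$\Psi(z)=\max_{y\in\mathcal Y}\ \big\{f(x,y)-\ell\|U^\top y-s\|^2\big\}.\tag{3}$$

The inner problem is strongly concave, and stationary points of $\Psi$ yield stationary points of (1).

A *$\delta$-accurate call* at $z$ returns a point $\hat y\in\mathcal Y$ that is $\delta$-stationary for the inner problem. It also returns a vector

$$\hat g=\big(\hat g_x,\ 2\ell(U^\top\hat y-s)\big)\qquad\text{with}\qquad\|\hat g_x-\nabla_xf(x,\hat y)\|\le\delta .$$

Put $\bar\epsilon=\epsilon/2$ and $r=\bar\epsilon/(100L)$. For $k=1$, the set $U^\top\mathcal Y$ is an interval $[s_-,s_+]$.

> **Algorithm 1: Straddle**
>
> **Step**$(z)$. Make an $\bar\epsilon/(400\kappa)$-accurate call and set $z'=(x',s')=\mathcal P_{\mathcal X\times\mathbb R^k}(z-\hat g/L)$. If $L\|z'-z\|\le\bar\epsilon$, halt the whole algorithm and output $(x',\hat y)$. Otherwise return $z'$.
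>
> **Launch**$(z)$. Apply Step repeatedly until $s<s_--r$ (label $-$) or $s>s_++r$ (label $+$). Return the label and the list of visited points, starting with $z$.
>
> 1. Set $A_-=\text{Launch}(x_0,s_--2r)$ and $A_+=\text{Launch}(x_0,s_++2r)$.
> 2. Repeat the following, where $z_-$ and $z_+$ are the first entries of $A_-$ and $A_+$.
>    - If $\|z_--z_+\|>r$, launch from their midpoint. The new list replaces the list with the same label.
>    - Otherwise, delete the first entry of both lists.

### 2.1 Why Both Players Descend

Straddle descends in $s$ as well as in $x$. The advantage is that $\Psi$ decreases along every trajectory, so the cycling of GDA on (2) cannot occur. The drawback is that a typical trajectory leaves $[s_-,s_+]$.

Some trajectories leave to the left and others to the right. The algorithm keeps one of each kind, with nearby starting points. It advances them together and bisects whenever they separate. The pair can neither leave the interval nor descend forever, so some step must be short. A short step gives a stationary point.

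## 3 Theoretical Analysis

**Assumption 3.1 (smoothness).** The gradient $\nabla f$ is $\ell$-Lipschitz on $\mathcal X\times\mathcal Y$, and $\Delta:=\max_yf(x_0,y)-\inf f$ is finite.

**Assumption 3.2 ($k$ nonconcave directions).** There are a known $U\in\mathbb R^{d_2\times k}$ with orthonormal columns and a $\mu\in(0,\ell]$ such that $y\mapsto f(x,y)-\ell\|U^\top y\|^2$ is $\mu$-strongly concave for every $x$.

**Remark 3.1.** The case $k=0$ is the strongly concave setting. For $k=d_2$, the assumption holds automatically with $U=I$ and $\kappa=1$. If it holds only with $\mu=0$, subtract $\epsilon\|y-y_0\|^2/(4D)$ from $f$ for some $y_0\in\mathcal Y$. This changes gradients by at most $\epsilon/2$ and keeps Theorem 3.1 polynomial.

Write $T=1+L\Delta/\epsilon^2$ and $\iota=\log(2+LD/\epsilon)$.

### 3.1 One Nonconcave Direction

**Theorem 3.1 (one direction).** *Under Assumptions 3.1 and 3.2 with $k=1$, Algorithm 1 outputs an $\epsilon$-stationary point after*

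$$Q=O\big(\kappa\,\iota\,T(T+\iota)\big)$$

*gradient evaluations and projections. With unbiased stochastic gradients of variance at most $\sigma^2$, it succeeds with probability at least $1-\beta$ using $O\big(Q(1+\kappa^4\sigma^2/\epsilon^2)\log(Q/\beta)\big)$ samples.*

For an arbitrary smooth objective with $d_2=1$, the bound is $\widetilde O(1+\ell^2\Delta^2\epsilon^{-4})$, whatever $d_1$ is.

**Remark 3.2.** With exact gradients, the constants need not be known. Try $\ell=1/\mu=\Delta=2^j$ for $j=0,1,\dots$, each time with the budget above. The projections supply normal vectors, so one more gradient evaluation verifies an output. The total cost remains polynomial.

### 3.2 Two Nonconcave Directions

**Theorem 3.2 (two directions).** *There are absolute constants $C,c>0$ with the following property. Let $\mathcal X=[0,1]^{d_1}$, $\mathcal Y=[0,1]^2$ and $\epsilon=d_1^{-C}$. Consider functions with $|f|\le1$ and $1$-Lipschitz gradient.*

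1. *Finding an $\epsilon$-stationary point is PPAD-hard when $f$ and $\nabla f$ are given by a polynomial-time program.*
2. *For large $d_1$, every randomized algorithm that finds such a point with probability $2/3$ needs at least $2^{cd_1}$ queries to $(f,\nabla f)$ in the worst case.*

*Both statements also hold for $\mathcal X=\mathbb R^{d_1}$, with $|f|\le1$ replaced by $\Delta\le2$.*

The box-constrained problem lies in PPAD (Daskalakis et al., 2021), so it is PPAD-complete. Exchanging the players shows that the same threshold applies to $d_1$.

The proof builds a staircase that always descends and yet returns to its start. From a planar fixed-point instance we construct two objectives with $G_1\le G_0+1/4$ everywhere. Every stationary point of $G_0$ has value near $0$. Every stationary point of $G_1$ has value at least $1$, unless it reveals a fixed point.

Cycling between the two objectives gives a *periodic* family $P(\theta,\cdot)$. Its derivative in $\theta$ is negative at every stationary point that reveals no fixed point. A bounded objective can thus imitate an endless descent, and we use this to make the primal player follow an arbitrary planar vector field. Finally, a "register" packs an exponentially large square into polynomially many bounded primal coordinates. Only the staircase uses dual variables.

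The exponential dependence on a power of $1/\epsilon$ is of the right form.

**Theorem 3.3 (any number of directions).** *Under Assumptions 3.1 and 3.2 with $k\ge1$, an $\epsilon$-stationary point can be found with $\kappa\exp\big(O(k(T+\iota+\log k))\big)$ gradient evaluations.*

## 4 Conclusion

Stationary points of nonconvex minimax problems can be found efficiently when concavity fails in one direction, and in general cannot when it fails in two. A polynomial guarantee for nonconcave models must therefore use structure beyond smoothness and a low-dimensional adversary. We have not determined whether $\epsilon^{-4}$ is optimal for $k=1$, nor the exact power of $1/\epsilon$ in the exponent for $k\ge2$.

## A Helper Lemmas

**Lemma A.1 (planar Sperner problem).** *Label the points $v\in\{0,\dots,N\}^2$ by vectors $c(v)\in\{(1,0),(0,1),(-1,-1)\}$, with $c_i(v)\ge0$ when $v_i=0$ and $c_i(v)\le0$ when $v_i=N$. Consider the task of finding a unit square that carries all three labels.*

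1. *The task is PPAD-hard when $c$ is given by a circuit and $N$ is written in binary (Chen and Deng, 2009).*
2. *Randomized algorithms with success probability $2/3$ need $N^{\Omega(1)}$ label queries (Friedl et al., 2009).*

The second result is stated for triangular grids. Padding and a constant-factor refinement give the square version.

**Lemma A.2 (envelope).** *The function $\Psi$ is $L$-smooth. If $y^*(z)$ is the maximizer in (3), then*

$$\nabla\Psi(z)=\big(\nabla_xf(x,y^*),\ 2\ell(U^\top y^*-s)\big).$$

*A $\delta$-accurate call satisfies $\|\hat g-\nabla\Psi(z)\|\le4\kappa\delta$. It can be implemented with $O(\kappa\log(2+\ell D/\delta))$ gradients, each known to accuracy $\delta/(25\kappa)$.*

*Proof.* Let $\varphi(z,y)$ be the objective in (3). The map $\nabla_y\varphi$ is $3\ell$-Lipschitz in each argument, so $y^*$ is $3\kappa$-Lipschitz. The map $\nabla_z\varphi$ is $2\ell$-Lipschitz in $z$ and $3\ell$-Lipschitz in $y$. Danskin's theorem gives the gradient formula and the Lipschitz constant $2\ell+9\kappa\ell\le L$.

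Strong concavity gives $\|\hat y-y^*\|\le\delta/\mu$. Hence the gradient error is at most $3\kappa\delta+\delta$.

To implement a call, run projected ascent with stepsize $1/(3\ell)$ and gradient error at most $e=\delta/(25\kappa)$. The exact update contracts by $1-1/(3\kappa)$. After the stated number of steps, two consecutive iterates $y$ and $\hat y$ therefore lie within $2e/\mu$ of $y^*$. The optimality condition of the projection bounds the stationarity residual at $\hat y$ by $e+6\ell\|\hat y-y\|\le25\kappa e=\delta$. ∎

**Lemma A.3 (one step).** *If Step halts, its output is $\epsilon$-stationary. Otherwise, $\Psi(z')\le\Psi(z)-\bar\epsilon^2/(4L)$.*

*Proof.* Let $\delta=\bar\epsilon/(400\kappa)$, and suppose that Step halts. We have $-\hat g_x-L(x'-x)\in N_{\mathcal X}(x')$. Also, $\nabla_yf(x,\hat y)-U\hat g_s$ is within $\delta$ of $N_{\mathcal Y}(\hat y)$, where $\hat g_s$ is the $s$-component of $\hat g$ and $\|\hat g_s\|=L\|s'-s\|\le\bar\epsilon$. Both residuals at $(x',\hat y)$ are thus at most $\delta+\bar\epsilon+\ell\|x'-x\|\le\epsilon$.

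Otherwise, $L\|z'-z\|>\bar\epsilon$. Smoothness and the projection inequality give

$$\Psi(z')\le\Psi(z)-\tfrac L2\|z'-z\|^2+\tfrac{\bar\epsilon}{100}\|z'-z\|\le\Psi(z)-\tfrac{\bar\epsilon^2}{4L}.\qquad∎$$

## B Proofs

### B.1 Proof of Theorem 3.1

By Lemma A.3, it suffices to bound the number of calls made before the algorithm halts. Let $\Phi_0=\max_yf(x_0,y)$. Call a point *inside* if $s\in[s_--r,s_++r]$. Inside points satisfy $\Psi\ge\inf f-\ell r^2$. A launch from a point with $\Psi\le\Phi_0$ therefore takes $O(T)$ steps.

**Deletions are well defined.** If $s>s_+$, then $s'=s+(2\ell/L)(s-U^\top\hat y)>s$. So $A_-$ contains no point with $s>s_+$. Similarly, $A_+$ contains no point with $s<s_-$.

Suppose that $\|z_--z_+\|\le r$. If $z_+$ were not inside, it would have $s>s_++r$. Then $z_-$ would have $s>s_+$, which is impossible. By symmetry both points are inside, so both lists have a further entry.

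**Initial bisections.** There are $O(\iota)$ of these. They launch from points $(x_0,s)$, where $\Psi\le\Phi_0$.

**Later rounds.** Let $m=\max\{\Psi(z_-),\Psi(z_+)\}$ just before a deletion. The deletion lowers both values by at least $\bar\epsilon^2/(4L)$.

The exact descent map is $2$-Lipschitz, and each computed step is within $r$ of the exact one. The new first entries are therefore at most $4r$ apart, and at most two bisections precede the next deletion. On the segment joining the new first entries, smoothness gives

$$\Psi\le m-\frac{\bar\epsilon^2}{4L}+\frac{L(4r)^2}{8}\le m-\frac{\bar\epsilon^2}{5L}.$$

Thus $m$ drops by at least $\bar\epsilon^2/(5L)$ between deletions, and every launch starts at a value at most $\Phi_0$. Since $m\ge\inf f-\ell r^2$, there are $O(T)$ deletions.

In total there are $O(T+\iota)$ launches of $O(T)$ calls each. By Lemma A.2, each call costs $O(\kappa\iota)$ gradients.

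**Stochastic gradients.** The geometric median of batch means has error at most $e$ with probability $1-\beta'$, using $O((1+\sigma^2/e^2)\log(1/\beta'))$ samples (Minsker, 2015). Take $e=\Theta(\epsilon/\kappa^2)$ and $\beta'=\beta/Q$, and apply a union bound over the first $Q$ estimates. ∎

### B.2 Intermediate Lemmas for Theorem 3.2

Fix an instance of Lemma A.1. Let $n$ be the least integer with $2^{n+1}-1\ge1250N+2$, and set

$$\delta=10^{-7}n^{-2},\qquad\rho=10^{-6}n^{-1}.$$

Call a function *regular* if its values, its gradient and the Lipschitz constant of its gradient are bounded by $\operatorname{poly}(n)$. All polynomials are independent of the instance.

We use the step function $S$ that equals $0$ on $(-\infty,0]$, equals $3u^2-2u^3$ on $[0,1]$, and equals $1$ on $[1,\infty)$. It satisfies $0\le S'\le3/2$.

#### The vector field

Extend the labels to $\mathbb Z^2$ by copying the nearest grid point. This creates no new square with three labels. Interpolate on each unit square with the product weights formed from $S$ and $1-S$. The resulting field $\bar F$ is $5$-Lipschitz. A convex combination of two labels has norm at least $1/\sqrt5$.

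Define $F(q)=250\,\bar F\big((q-(1,1))/1250\big)$. This field is $1$-Lipschitz, has a Lipschitz derivative, and satisfies $\|F\|\le400$. With $M_0=2^{n+1}-1$,

$$F_i(q)\ge0\ \text{ if }q_i\le1,\qquad F_i(q)\le0\ \text{ if }q_i\ge M_0-1.\tag{4}$$

Call $q$ a *solution point* if $\|F(q)\|<100$. Such a point identifies a square with all three labels.

#### The register

Let $\tau(u)=S(10u-2)-S(10u-7)$. This function vanishes outside $(0.2,0.8)$ and equals $1$ on $[0.3,0.7]$. A direct calculation shows that

$$|\tau'(u)|<2\quad\Longrightarrow\quad\tau(u)\le0.1\ \text{ or }\ \tau(u)\ge0.9.\tag{5}$$

A *register* $\xi=(t,u^1,u^2)$ consists of a clock $t\in[0,n]$ and two chains $u^i=(u^i_0,\dots,u^i_n)\in[0,1]\times[-1,2]^n$. Its *coarse position* is $p(\xi)=(u^1_0,u^2_0)$.

For $y\in[0,1]^2$, define the residuals

$$r^i_0=u^i_0-y_i,\qquad r^i_j=u^i_j-S(t-j+1)\,\tau(u^i_{j-1})\quad(1\le j\le n).$$

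Set

$$R=\sum_{i,j}(r^i_j)^2,\qquad V(\xi,y)=t\,S(100R)+\frac R{48}+\frac{n-t}2,\qquad V(\xi)=V(\xi,p(\xi)).$$

Both functions $V$ are regular, and $0\le V(\xi)\le V(\xi,y)$.

**Lemma B.1 (stationary registers).** *Let $\delta_1\le\delta$. If $(\xi,y)$ is $\delta_1$-stationary for $\min_\xi\max_yV(\xi,y)$, then $t=n$ and $V(\xi,y)\le\delta_1$. The same conclusion holds for $\min_\xi V(\xi)$.*

*Proof.* The second claim follows from the first by taking $y=p(\xi)$, where $\nabla_yV=0$.

Let $W=100tS'(100R)+1/48$. We drop the chain index and put $m_j=S(t-j+1)\tau'(u_{j-1})$, with $m_{n+1}=0$. Then

$$\partial_{u_j}V=2W(r_j-m_{j+1}r_{j+1}),\qquad\partial_yV=-2Wr_0,\qquad\partial_tV=S(100R)-\tfrac12+W\partial_tR.$$

At most one index $j$ has $S'(t-j+1)\ne0$. Hence $|\partial_tR|\le6\max|r^i_j|\le12$. Put $\gamma=\delta_1/(2W)\le24\delta_1$.

*The case $R\ge0.01$.* Here $W=1/48$ and $\partial_tV\ge1/4$, so $t=0$ and all $m_j$ vanish. The primal player may move $u_0$ toward $y$, and every other $u_j$ toward $0$. Stationarity gives $|r_j|\le\gamma$ for all $j$, which contradicts $R\ge0.01$.

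*The case $R<0.01$.* Now all $|r_j|<0.1$, so the coordinates $u_1,\dots,u_n$ are interior.

We first bound $r_0$. If $y\in(0,1)$, dual stationarity gives $|r_0|\le\gamma$. If $y\in\{0,1\}$, then $u_0\notin(0.2,0.8)$ and $m_1=0$. Moving $u_0$ toward $y$ then gives the same bound.

Let $j^*$ be the first index with $|m_{j^*}|<2$. We claim that $m_j=0$ for all $j>j^*$.

- If $S(t-j^*+1)<1$, all later clock factors vanish.
- Otherwise, (5) gives $u_{j^*}\notin(0.2,0.8)$. All later coordinates then lie in $(-0.1,0.1)$, and $\tau'$ vanishes at each of these points.

For $j\ge j^*$, stationarity in $u_j$ therefore gives $|r_j|\le\gamma$. For $1\le j<j^*$, the coordinate $u_{j-1}$ is interior because $m_j\ne0$. Stationarity in that coordinate gives $2|r_j|\le|r_{j-1}|+\gamma$. By induction, $|r_j|\le\gamma$ for every $j$.

It follows that $R\le2304n\delta_1^2$ and $W|\partial_tR|\le3\delta_1$. Thus $\partial_tV\le-1/4$, which forces $t=n$. Finally, $V\le151nR\le\delta_1$. ∎

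We next read a position from a register. Let $\omega(u)=1-2S(5u-2)$ and $M_j=2^{n-j+1}-1$. For each chain, define

$$\pi_n=u_n,\qquad\pi_j=u_j+M_{j+1}+\omega(u_j)(\pi_{j+1}-M_{j+1}).$$

The *fine position* $\pi(\xi)\in\mathbb R^2$ consists of the values $\pi_0$ of the two chains. Also define the cutoff

$$\chi(\xi)=1-S\big(2V(\xi)/\rho-1\big).$$

It equals $1$ when $V(\xi)\le\rho/2$ and vanishes when $V(\xi)\ge\rho$.

**Lemma B.2 (decoding).** *The following statements hold on $\{V(\xi)\le\rho\}$.*

1. *The derivative of $\pi$ and its local Lipschitz constant are bounded by $\operatorname{poly}(n)$.*
2. *If $p_i\le0.2$, then $F_i(\pi(\xi))\ge0$. If $p_i\ge0.8$, then $F_i(\pi(\xi))\le0$.*
3. *Let $t=n$ and let $e\in\mathbb R^2$ be a unit vector. There is a direction $d$, acting only on the chains, with $\|d\|\le2$, $\partial_dV(\xi)=0$ and $\partial_d\pi=e$. It changes each $p_i$ with the sign of $e_i$.*

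*Proof.* We have $R\le48\rho$ and $n-t\le2\rho$. Each chain therefore satisfies

$$\sum_{j\ge1}|u_j-\tau(u_{j-1})|\le\sqrt{48n\rho}+3\rho\le0.01 .$$

If $u_j\notin(0.2,0.8)$, all later coordinates are within $0.01$ of zero. The recursion then gives

$$\pi_j=u_j+\sum_{a>j}u_a\quad\text{if }u_j\le0.2,\qquad\pi_j=M_j+(u_j-1)-\sum_{a>j}u_a\quad\text{if }u_j\ge0.8.\tag{6}$$

Taking $j=0$ and using (4) proves the second statement.

Suppose that $u_j\in[0.3,0.7]$ for some $j<n$. Then $u_{j+1}$ is within $0.01$ of $1$, so there is at most one such $j$. Moreover, (6) shows that $|\pi_{j+1}-M_{j+1}|\le0.01$. Every other factor $\omega(u_a)$ is locally constant and equal to $\pm1$.

Locally, $\pi_0$ is thus an affine function with coefficients of size at most $1$, plus at most one term

$$\pm\,\omega(u_j)\Big(u_{j+1}-1-\sum_{a>j+1}u_a\Big).$$

This proves the first statement.

For the third statement, take $d_0=1$ and $d_j=\tau'(u_{j-1})d_{j-1}$ in one chain. This direction leaves $r_1,\dots,r_n$ unchanged to first order. Since $\omega\tau'=|\tau'|$ and $|\omega'|\le15$,

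$$\partial_d\pi_0=\sum_{j<n}|d_j|\big(1+\omega'(u_j)(\pi_{j+1}-M_{j+1})\big)+|d_n|\ \ge\ \tfrac12\|d\|_1 .$$

Rescale the direction in chain $i$ so that this derivative equals $e_i$. ∎

The domain is convex, so local Lipschitz bounds are global. Hence $\chi(\xi)h(\pi(\xi),\cdot)$ is regular whenever $h$ is.

#### The staircase

Let $w=(\xi',y)$, where the register $\xi'$ is minimized and $y\in[0,1]^2$ is maximized. With $\Lambda=48\cdot400^2+4/\rho$, define

$$G_0(w)=\Lambda V(\xi',y),\qquad G_1(w)=\chi(\xi')\big\langle F(\pi(\xi')),\,y-p(\xi')\big\rangle+2\big(1-\chi(\xi')\big).$$

Both functions are regular.

**Lemma B.3 (two objectives).**

1. *The inequality $G_1\le G_0+1/4$ holds everywhere.*
2. *If $w$ is $\delta$-stationary for $G_0$, then $G_0(w)\le1/8$.*
3. *If $w$ is $\delta$-stationary for $G_1$ and $\pi(\xi')$ is not a solution point, then $G_1(w)\ge1$.*

*Proof.* The first claim follows from three bounds:

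$$400\|y-p\|\le\tfrac14+400^2\|y-p\|^2,\qquad\|y-p\|^2\le48V(\xi',y),\qquad1-\chi\le2V(\xi',y)/\rho .$$

The second claim is Lemma B.1 with $\delta_1=\delta/\Lambda$.

For the third, suppose that $\chi(\xi')>0$. Lemma B.2(2) gives

$$\max_{y'\in[0,1]^2}\langle F,y'-p\rangle\ge0.2\|F\|_1\ge20 .$$

So $\max_{y'}G_1(\xi',y')\ge2$, and this also holds when $\chi(\xi')=0$. Since $G_1$ is affine in $y$, stationarity gives $G_1(w)\ge2-\sqrt2\,\delta\ge1$. ∎

Let $B\ge1$ be a polynomial bound on $|G_0|$ and $|G_1|$, and put $\lambda=1/(16B)$. Define

$$P_0=G_0,\qquad P_1=G_1-\tfrac38,\qquad P_2=\lambda G_1+\tfrac12,\qquad P_3=\lambda G_0+\tfrac14,$$

with indices taken modulo $4$. For $j\in\mathbb Z$ and $u\in[0,1]$, set

$$P(j+u,w)=P_j+S(u)(P_{j+1}-P_j)+\tfrac1{16}\big(S(u)-u\big).$$

The function $P(\theta,w)$ is regular and has period $4$ in $\theta$.

**Lemma B.4 (endless descent).** *If $w$ is $\lambda\delta$-stationary for $P(\theta,\cdot)$ and $\pi(\xi')$ is not a solution point, then $\partial_\theta P(\theta,w)\le-1/16$.*

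*Proof.* We have

$$\partial_\theta P=S'(u)\big(P_{j+1}-P_j+\tfrac1{16}\big)-\tfrac1{16}.$$

It therefore suffices to show that $P_{j+1}-P_j\le-1/16$ at $w$.

- For $j=0$, Lemma B.3(1) gives $P_1-P_0\le-1/8$.
- For $j=1$, the function $P(\theta,\cdot)$ is a constant plus $aG_1$ with $a\ge\lambda$. So $w$ is $\delta$-stationary for $G_1$, and $P_2-P_1=7/8-(1-\lambda)G_1\le-1/16$.
- For $j=2$, we have $P_3-P_2\le2\lambda B-1/4=-1/8$.
- For $j=3$, the function $P(\theta,\cdot)$ is a constant plus $aG_0$ with $a\ge\lambda$. So $w$ is $\delta$-stationary for $G_0$, and $P_4-P_3=(1-\lambda)G_0-1/4\le-1/8$. ∎

#### Following the vector field

**Lemma B.5 (descent along $F$).** *There are a regular function $h(q,w)$ with $q\in\mathbb R^2$, an absolute constant $\eta>0$, and $\delta'=1/\operatorname{poly}(n)$ with the following property. Suppose that neither $q$ nor $\pi(\xi')$ is a solution point, and that $w$ is $\delta'$-stationary for $h(q,\cdot)$. Then*

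$$\langle\nabla_qh(q,w),e\rangle\le-\eta,\qquad\text{where }e=F(q)/\|F(q)\|.$$

*Proof.* We use the staircase near the integer grid lines and a linear potential inside each cell.

For $v\in\mathbb Z^2$, let $F_v\in\mathbb Z^2$ be a nearest integer vector to $F(v)$. Put $\theta_v(q)=\langle F_v,q-v\rangle$. Let $g(q)=\min_i\operatorname{dist}(q_i,\mathbb Z)$ be the distance from $q$ to the grid lines.

*A phase near the grid lines.* Consider an edge from $v$ to $v'$ parallel to axis $i$. On the strip of half-width $1/3$ around this edge, define

$$\Theta(q)=\theta_v(q)+S\big(3(q_i-v_i)-1\big)\,\langle F_{v'}-F_v,\ q-v'\rangle .$$

On the first third of the strip this equals $\theta_v$. On the last third it equals $\theta_{v'}+\langle F_v,v'-v\rangle$, and the added term is an integer. The formulas therefore agree modulo $1$ on overlaps. They define a map $\Theta:\{g<1/3\}\to\mathbb R/\mathbb Z$ with a bounded, locally Lipschitz gradient.

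Since $\|F_{v'}-F_v\|\le2.5$, differentiation gives $\|\nabla\Theta(q)-F(q)\|\le20$. In particular, $50\le\partial_e\Theta\le420$ when $q$ is not a solution point.

*The function $h$.* Define

$$\zeta_a(q)=\prod_{i=1}^2S\big(10(\operatorname{dist}(q_i,\mathbb Z)-a)\big),\qquad\alpha=1-\zeta_{0.2},\qquad b(q)=\zeta_{0.1}(q)\,\theta_{\lfloor q\rfloor}(q).$$

The weight $\alpha$ equals $1$ on $\{g\le0.2\}$ and vanishes on $\{g\ge0.3\}$. The function $b$ is regular, with absolute constants. On $\{g>0.2\}$ we have $\nabla b=F_{\lfloor q\rfloor}$, so $\partial_eb\ge50$ there. Set

$$h(q,w)=\frac{\alpha(q)}K\,P\big(K\Theta(q),w\big)-\eta\,b(q),$$

where the first term is zero wherever $\alpha=0$. We choose the parameters in the following order.

- The constant $\eta\le1$ satisfies $\eta\sup\|\nabla b\|\le1$.
- The integer $K=\operatorname{poly}(n)$ is a multiple of $4$ and satisfies $\sup\|\nabla\alpha\|\,\sup|P|\le\eta K$.
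- The number $\alpha_0=1/\operatorname{poly}(n)\le1$ satisfies $420\,\alpha_0\sup|\partial_\theta P|\le\eta$.
- The tolerance is $\delta'=\alpha_0\lambda\delta/K$.

Since $P$ has period $4$, the function $h$ is well defined and regular. Its derivative along $e$ satisfies

$$\partial_eh\le\alpha\,\partial_\theta P\,\partial_e\Theta+\eta-\eta\,\partial_eb .$$

If $\alpha\ge\alpha_0$, then $w$ is $\lambda\delta$-stationary for $P(K\Theta(q),\cdot)$. By Lemma B.4, the first term is then at most $-3\alpha$. If $\alpha<\alpha_0$, the first term is at most $\eta$.

For $g\le0.2$, this gives $\partial_eh\le-3+\eta+1\le-\eta$. For $g>0.2$, it gives $\partial_eh\le2\eta-50\eta\le-\eta$. ∎

### B.3 Proof of Theorem 3.2

The primal variable is a pair of registers $x=(\xi,\xi')$, of total dimension $4n+6$. The dual variable is $y\in[0,1]^2$. With $w=(\xi',y)$, define

$$f(x,y)=V(\xi)+\nu\,\chi(\xi)\,h\big(\pi(\xi),w\big).$$

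Choose $\nu=1/\operatorname{poly}(n)$ so that the gradient of the second term has norm at most $\delta/2$. Then $f$ is regular. Let

$$\epsilon_0=\min\{\delta/2,\ \nu\delta',\ \nu\eta/4\}=1/\operatorname{poly}(n).$$

**Every stationary point reveals a solution.** Let $(x,y)$ be $\epsilon_0$-stationary. Suppose that neither $\pi(\xi)$ nor $\pi(\xi')$ is a solution point.

The register $\xi$ is $\delta$-stationary for $V$. By Lemma B.1, its clock equals $n$ and $V(\xi)\le\delta<\rho/2$. Hence $\chi=1$ near $\xi$, and $w$ is $\delta'$-stationary for $h(\pi(\xi),\cdot)$.

Take $e=F(\pi(\xi))/\|F(\pi(\xi))\|$ and the corresponding direction $d$ from Lemma B.2(3). The chain coordinates with $j\ge1$ are interior. By Lemma B.2(2), the direction $d$ does not point outward at a boundary value of $p_i$. It is therefore feasible.

Lemma B.5 now gives

$$\partial_df=\nu\,\partial_eh\le-\nu\eta<-\epsilon_0\|d\|,$$

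which contradicts stationarity. So one of the two fine positions identifies a square with all three labels.

**Complexity.** The construction uses only polynomial pieces with rational coefficients, comparisons and rounding. At a rational point, $f$ and $\nabla f$ can be evaluated exactly in polynomial time with $O(1)$ label queries. These labels also determine $f$ near that point, so higher derivatives give no further advantage.

Rescale each primal coordinate to $[0,1]$, and divide $f$ by a polynomial in $n$. This yields $|f|\le1$ and a $1$-Lipschitz gradient, and it changes the required accuracy by a polynomial factor. Other values of $d_1$ are handled by adding unused coordinates. Since $d_1=\Theta(\log N)$, Lemma A.1 gives both claims on the box.

**Unconstrained primal variable.** Work before the rescaling, and let $\mathcal B$ be the primal box. The same formulas define a regular function on the $\rho$-neighborhood of $\mathcal B$ in the maximum norm. Indeed, $V(\xi)\le\rho$ there implies $R\le72\rho$ and $|n-t|\le2\rho$, which suffices for Lemma B.2(1).

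Multiply by a regular cutoff that equals $1$ on $\mathcal B$ and vanishes outside this neighborhood. This gives a regular extension $\bar f$. Let $H\ge1$ be a polynomial bound on its gradient and on the Lipschitz constant of its gradient. Define

$$\tilde f(x,y)=\bar f(x,y)+\frac{2H^2}{\epsilon_0}\operatorname{dist}(x,\mathcal B)^2 .$$

At an $(\epsilon_0/2)$-stationary point of $\tilde f$, we have $\operatorname{dist}(x,\mathcal B)\le\epsilon_0/(2H)$. The gradient of the penalty is normal to $\mathcal B$ at $\mathcal P_{\mathcal B}(x)$. Hence $(\mathcal P_{\mathcal B}(x),y)$ is $\epsilon_0$-stationary for $f$.

Starting from $x_0\in\mathcal B$, both the gap $\Delta$ and the smoothness constant of $\tilde f$ are polynomial. Rescaling completes the proof. ∎

### B.4 Proof of Theorem 3.3

Let $\mathcal S=U^\top\mathcal Y$, $T'=\lceil8L\Delta/\bar\epsilon^2\rceil+1$ and $a=(1+2\ell/L)^{-1}$. Run exact projected descent on $\Psi$ with stepsize $1/L$, starting from $z_0=(x_0,s_0)$. Writing $q_t=U^\top y^*(z_t)\in\mathcal S$, we have

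$$s_t=a\,s_{t+1}+(1-a)\,q_t.\tag{7}$$

**Some trajectory stays in $\mathcal S$.** Fix $\bar s\in\mathcal S$. The map

$$s_0\ \mapsto\ \sum_{t<T'}(1-a)a^tq_t+a^{T'}\bar s$$

is continuous and sends $\mathcal S$ into itself. By Brouwer's theorem, it has a fixed point $s_0^*$. Unrolling (7) shows that the trajectory from $s_0^*$ has $s_{T'}=\bar s$. Applying (7) backward then puts every $s_t$ in $\mathcal S$.

Along this trajectory, $\Psi$ decreases by at most $\Delta$ in total. Each step decreases it by at least $\frac L2\|z_{t+1}-z_t\|^2$. So some $t<T'$ satisfies $L\|z_{t+1}-z_t\|\le\bar\epsilon/2$.

**A grid search finds a short step.** Take a grid that comes within $2^{-T'}r$ of every point of $\mathcal S$. From each grid point, apply Step $T'$ times, using calls of accuracy $2^{-T'}\bar\epsilon/(400\kappa)$.

The exact descent map is $2$-Lipschitz. The run from the grid point nearest to $s_0^*$ therefore stays within $2r$ of the exact trajectory. It contains a step with

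$$L\|z'-z\|\le\bar\epsilon/2+4Lr\le\bar\epsilon .$$

The search thus halts, and its output is $\epsilon$-stationary by Lemma A.3.

The grid has $\exp(O(k(T+\iota+\log k)))$ points. By Lemma A.2, each run costs $O(\kappa T(T+\iota))$ gradients. Multiplying these bounds proves the theorem. ∎
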